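\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}

\title{A short proof of the high-order asymptotics for small solutions\\
to the one-dimensional nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jendrej and Salvi proved that small localized solutions of the one-dimensional
Schr\"odinger equation with a gauge-invariant polynomial nonlinearity are global and
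have a modified scattering expansion of arbitrary order. We give a short and elementary
proof of their theorem. It uses the same weights, and only the first weighted norm has
to be small. In self-similar variables, one interpolation inequality gives both the
sharp decay and the leading term. The other terms follow by integrating in time a
polynomial system for an amplitude and a phase.
\end{abstract}

\section{Introduction}

Our subject is the large-time behavior of solutions to
\begin{equation}\label{eq:NLS}
i\partial_tu+\frac12\Delta u=\sum_{n=1}^d\lambda_n|u|^{2n}u,
\qquad t\ge1,\quad x\in\mathbb R,
\end{equation}
with real\footnote{This is also the setting of \cite{JS}, where it is used through the
conservation laws and the fact that the phase correction has modulus one.} coefficients
$\lambda_1,\dots,\lambda_d$ and initial datum $u(1)=u_1=e^{i\Delta/2}f_1$.

\begin{nota}
All function spaces are on $\mathbb R$. We write
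$\|g\|_{H^\sigma}=\|\langle\nabla\rangle^\sigma g\|_{L^2}$ and
$\|g\|_{H^{0,m}}=\|\langle x\rangle^mg\|_{L^2}$, where $\langle x\rangle=(1+x^2)^{1/2}$.
\end{nota}

\begin{theorem}\label{th:main}
Fix an integer $N\ge0$. There is $\varepsilon_0>0$, depending only on $N$ and the
$\lambda_n$, with the following property. Let $u_1\in H^1$, $f_1\in H^{0,2N+1}$ and
$\varepsilon:=\|f_1\|_{H^{0,1}}<\varepsilon_0$. Then \eqref{eq:NLS} has exactly one
solution $u\in C([1,\infty),H^1)$ with $u(1)=u_1$. It satisfies
\begin{equation}\label{eq:decay}
\|u(t)\|_{L^\infty}\lesssim\frac{\varepsilon}{(1+t)^{1/2}}
\end{equation}
and
\begin{equation}\label{eq:expansion}
u(t,x)=\frac{e^{\frac{ix^2}{2t}-i\lambda_1|u_{0,0}(\frac xt)|^2\ln t-i\varphi(\frac xt)}}{(it)^{1/2}}
\sum_{p=0}^N\sum_{k=0}^{2p}\frac{(\ln t)^k}{t^p}\,u_{p,k}\Big(\frac xt\Big)+u_{\rm err}(t,x).
\end{equation}
Here $\varphi$ is real-valued,
\[
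u_{p,k}\in H^{2(N-p)+3/4}\subset W^{2(N-p),\infty},\qquad
\varphi\in H^{2N+3/4}\subset W^{2N,\infty},
\]
and $\|u_{\rm err}(t)\|_{L^\infty}=O(t^{-N-1/2-\delta})$ for some $\delta>0$.
\end{theorem}

This statement contains the main theorem of Jendrej and Salvi \cite[Theorem 1.1]{JS}.
They assume that $\|u_1\|_{H^1}+\|f_1\|_{H^{0,2N+1}}$ is small, and they obtain
$u_{p,k}\in W^{2(N-p),\infty}$ and $\varphi\in W^{2N,\infty}$. Our contribution is the
proof. The argument of \cite{JS} follows the Fourier transform of the profile
$f=e^{-it\Delta/2}u$. It requires stationary phase expansions of multilinear oscillatory
integrals, a bootstrap with a hierarchy of growth exponents, and a further expansion to
return from $\hat f$ to $u$. None of these steps occurs below. The nonlinearity remains a
pointwise product, the bootstrap concerns one $L^\infty$ norm, and the only estimates we
quote are the textbook inequalities of Lemma \ref{lem:sobolev}.

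The earliest results on this problem use the complete integrability of the cubic
equation. The form of the asymptotics was found by Segur and Ablowitz \cite{SA} and by
Zakharov and Manakov \cite{ZM}. Deift and Zhou justified the expansion to all orders for
Schwartz data \cite{DZ94}, and its leading term for data in a weighted Sobolev space
\cite{DZ03}. The next term is studied in such spaces by Liu and Yang \cite{LY}.

Without integrability, modified scattering for small data is due to Hayashi and Naumkin
\cite{HN}. Other proofs were given by Lindblad and Soffer \cite{LS} in physical space, by
Kato and Pusateri \cite{KP} with space-time resonances, and by Ifrim and Tataru \cite{IT}
with wave packets. Kita and Wada \cite{KW1,KW2} obtained terms beyond the leading one for
power-type and derivative nonlinearities, and \cite{LS} contains expansions of any order
for the final-state problem. For the Cauchy problem \eqref{eq:NLS} at arbitrary order, the
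only earlier proof we know is that of \cite{JS}.

\section{Acknowledgement of sources}

The change of unknown \eqref{eq:defv} is the classical pseudoconformal transformation.
Combining energy estimates for the new unknown with an integrating factor along rays is
the method of \cite{LS}; see \cite{Mi} for a recent use of these variables. The bootstrap
between a slowly growing weighted norm and an $L^\infty$ bound goes back to \cite{HN}.
Systems for a complex amplitude and a real phase are standard in long-range scattering,
see Ginibre and Velo \cite{GV} and the references there. Interpolation on dyadic time
intervals is a standard device, which here takes the place of the wave packets of
\cite{IT}. For the leading term, Cho and Lee \cite{CL} also obtain asymptotic profiles in
$H^{3/4}$ from data in $H^{0,1}$, working with $\hat f$. Finally, we keep from \cite{JS}
the splitting of the phase and the idea of an induction in which each power of $1/t$ costs
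two derivatives and two logarithms.

\tableofcontents

\section{Notation and common results}

\begin{nota}
We set $U(t)=e^{it\Delta/2}$, a strongly continuous unitary group on every $H^\sigma$, and
$\F g(y)=\hat g(y)=(2\pi)^{-1/2}\int e^{-ixy}g(x)\,dx$. A prime is a derivative in the
space variable. Constants in $\lesssim$ depend only on the $\lambda_n$ and on the Sobolev
indices involved. The symbol $O(\cdot)$ refers to $t\to\infty$, and its constants may
depend on the solution.
\end{nota}

\begin{lem}\label{lem:sobolev}
For $\sigma>1/2$, any integer $j\ge0$ and any real $m$,
\begin{align}
\|g\|_{W^{j,\infty}}&\lesssim\|g\|_{H^{j+\sigma}},\label{eq:embed}\\
\|gh\|_{H^\sigma}&\lesssim\|g\|_{L^\infty}\|h\|_{H^\sigma}
+\|h\|_{L^\infty}\|g\|_{H^\sigma},\label{eq:product}\\
\|g\|_{H^{m-1/4}}&\le\|g\|_{H^m}^{7/8}\,\|g\|_{H^{m-2}}^{1/8}.\label{eq:interp}
\end{align}
In particular, $H^\sigma$ is a Banach algebra for $\sigma>1/2$.
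\end{lem}

The first and third inequalities are H\"older's inequality in Fourier variables. For the
second, see \cite[Appendix A]{Tao}.

\section{Main ideas of the proof}

We remove from $u$ the decay and the oscillation of a free wave, and call the result
$v(t,y)$, where $y=x/t$. Weights on $f$ become derivatives of $v$, and the dispersive term
acquires a factor $t^{-2}$. The nonlinearity is a real potential times $v$, so a real
phase $\Phi$ removes it entirely. The modified amplitude $w=e^{i\Phi}v$ has the same
modulus as $v$, and $\partial_tw=\frac{i}{2t^2}e^{i\Phi}v''$.

While $v$ is small in $L^\infty$, the $H^m$ norm of $w$ grows at most like $t^{1/16}$.
Between the times $t$ and $2t$, the function $w$ moves by only $t^{1/16-1}$ in $H^{m-2}$.
By interpolation it moves by $t^{-1/16}$ in $H^{m-1/4}$, which is summable over dyadic
times. For $m=1$ this closes the bootstrap. For $m=2N+1$ it shows that $w$ converges in
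$H^{2N+3/4}$.

Both $\partial_tw$ and $\partial_t\Phi$ are polynomials in $1/t$ and in $w$, $\bar w$,
$\Phi$ and their first two space derivatives. Inserting an expansion and integrating from
$t=\infty$ therefore gives one more order, at the price of two derivatives. After $N$
steps we are in $H^{3/4}$, which still embeds in $L^\infty$.

\section{Preliminary computations}

\subsection{Formulation of the equations}\label{sec:formulation}

Define $v$ by
\begin{equation}\label{eq:defv}
u(t)=\T_tv(t),\qquad (\T_tg)(x)=(it)^{-1/2}e^{\frac{ix^2}{2t}}g\Big(\frac xt\Big).
\end{equation}
We claim that \eqref{eq:NLS} is equivalent to
\begin{equation}\label{eq:v}
i\partial_tv+\frac1{2t^2}v''=\sum_{n=1}^d\frac{\lambda_n}{t^n}|v|^{2n}v.
\end{equation}
Both equations are understood in Duhamel form,
\begin{equation}\label{eq:duhamel}
U(-\tau(t))z(t)=U(-\tau(1))z(1)
-i\int_1^tU(-\tau(s))\sum_{n=1}^d\mu_n(s)|z(s)|^{2n}z(s)\,ds,
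\end{equation}
where $(\tau,\mu_n)=(t,\lambda_n)$ for \eqref{eq:NLS} and
$(\tau,\mu_n)=(-1/t,\lambda_nt^{-n})$ for \eqref{eq:v}. A \emph{solution} is a function of
$t$ that is continuous in $L^2$, is locally bounded in $L^\infty$, and satisfies
\eqref{eq:duhamel}.

Expanding the square in the kernel $(2\pi it)^{-1/2}e^{i(x-\tilde x)^2/2t}$ of $U(t)$ gives
$U(t)g=\T_t\F(e^{ix^2/2t}g)=\T_tU(-1/t)\hat g$, that is,
\[
\F\,U(-t)\,\T_t=U(1/t).
\]
Also $|\T_tg|^{2n}\T_tg=t^{-n}\T_t(|g|^{2n}g)$. Hence $\F$ maps the Duhamel formula for
$u$ to the one for $v$, which proves the claim. Moreover $v(1)=U(-1)\hat f_1$, so
\begin{equation}\label{eq:dictionary}
\|v(1)\|_{H^m}=\|f_1\|_{H^{0,m}},\qquad
\|u(t)\|_{L^\infty}=t^{-1/2}\|v(t)\|_{L^\infty}.
\end{equation}

Now let $v\in C_tH^m$ solve \eqref{eq:v}, where $m\ge1$ is an integer. Define the real
phase and the modified amplitude by
\begin{equation}\label{eq:defw}
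\Phi(t)=\int_1^t\sum_{n=1}^d\frac{\lambda_n}{s^n}|v(s)|^{2n}\,ds,\qquad w=e^{i\Phi}v.
\end{equation}
Thus $|w|=|v|$ and $w(1)=v(1)$. We have $v\in C^1_tH^{m-2}$ by \eqref{eq:v}. Since $H^m$
is an algebra, $\Phi$ and $e^{i\Phi}-1$ belong to $C^1_tH^m$. Multiplication is bounded
from $H^m\times H^{m-2}$ to $H^{m-2}$, by the Leibniz rule if $m\ge2$ and by duality if
$m=1$. Therefore $w\in C_tH^m\cap C^1_tH^{m-2}$, and the product rule gives
\begin{equation}\label{eq:w}
\partial_tw=\frac{i}{2t^2}\,e^{i\Phi}v''.
\end{equation}

\subsection{A basic estimate for the phase factor}

\begin{lem}\label{lem:phase}
Let $m\ge1$ and $j$ be integers with $|j|\le m$, and let $\Phi\in H^m$ be real-valued. Then
\[
\|e^{i\Phi}g\|_{H^j}\lesssim(1+\|\Phi\|_{H^m})^{|j|}\,\|g\|_{H^j}.
\]
\end{lem}

\begin{proof}
The case $j=0$ is clear. For $1\le j\le m$ we use induction, the identity
$(e^{i\Phi}g)'=e^{i\Phi}(g'+i\Phi'g)$, and the bound
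$\|\Phi'g\|_{H^{j-1}}\lesssim\|\Phi\|_{H^j}\|g\|_{W^{j-1,\infty}}
\lesssim\|\Phi\|_{H^m}\|g\|_{H^j}$. Negative $j$ follow by duality.
\end{proof}

\section{Local existence result}

The usual local theory covers both equations at once.

\begin{lem}\label{lem:local}
Consider either \eqref{eq:NLS} or \eqref{eq:v}. Two solutions with the same datum coincide
while both exist. If the datum is in $H^m$ for an integer $m\ge1$, there is a solution
$z\in C([1,T_*),H^m)$ such that
\begin{equation}\label{eq:gronwall}
\|z(t)\|_{H^m}\le\|z(1)\|_{H^m}
\exp\Big(C\int_1^t\sum_{n=1}^d|\mu_n(s)|\,\|z(s)\|_{L^\infty}^{2n}\,ds\Big),
\qquad C=C(m,d),
\end{equation}
and either $T_*=\infty$ or $\|z(t)\|_{L^\infty}$ is unbounded on $[1,T_*)$.
\end{lem}

\begin{proof}
The nonlinearity is Lipschitz for the $L^2$ distance on sets bounded in $L^\infty$, so
uniqueness follows from \eqref{eq:duhamel} and Gronwall's lemma. It is also Lipschitz on
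bounded sets of the algebra $H^m$, uniformly for $t\ge1$. The contraction principle thus
solves the equation from any initial time, on an interval whose length depends only on a
bound for the $H^m$ norm. We obtain a maximal solution, whose $H^m$ norm is unbounded if
$T_*<\infty$. By \eqref{eq:product},
$\||z|^{2n}z\|_{H^m}\lesssim\|z\|_{L^\infty}^{2n}\|z\|_{H^m}$. So \eqref{eq:duhamel} and
Gronwall's lemma give \eqref{eq:gronwall}, which implies the last assertion.
\end{proof}

\section{Global existence and bootstrap}

The following a priori estimate will be used twice, with $m=1$ and with $m=2N+1$.

\begin{prop}\label{prop:apriori}
For each integer $m\ge1$ there is $\eta_m\in(0,1]$ with the following property. Let
$v\in C([1,T],H^m)$ solve \eqref{eq:v} with $\|v(t)\|_{L^\infty}\le\eta_m$ on $[1,T]$, and
let $A=\|v(1)\|_{H^m}$. Then
\begin{equation}\label{eq:cauchy}
\|w(t)-w(s)\|_{H^{m-1/4}}\lesssim A(1+A)^m\,s^{-1/16},\qquad 1\le s\le t\le T.
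\end{equation}
\end{prop}

\begin{proof}
Set $\alpha=\frac1{16(m+1)}$ and $B=A(1+A)^m$. The exponent in \eqref{eq:gronwall} is at
most $C\eta_m^2\sum_n|\lambda_n|\ln t$, and we choose $\eta_m$ so that this is at most
$\alpha\ln t$. Using \eqref{eq:product} in \eqref{eq:defw}, we get
\[
\|v(t)\|_{H^m}\le At^\alpha,\qquad
\|\Phi(t)\|_{H^m}\lesssim\int_1^t\|v(s)\|_{H^m}\frac{ds}s\lesssim At^\alpha.
\]
Apply Lemma \ref{lem:phase} to $w=e^{i\Phi}v$ with $j=m$, and to \eqref{eq:w} with
$j=m-2$. This gives
\[
\|w(t)\|_{H^m}+t^2\|\partial_tw(t)\|_{H^{m-2}}\lesssim Bt^{(m+1)\alpha}=Bt^{1/16}.
\]
If $s\le t\le2s$, it follows that
\[
\|w(t)-w(s)\|_{H^m}\lesssim Bs^{1/16},\qquad
\|w(t)-w(s)\|_{H^{m-2}}\lesssim Bs^{1/16-1}.
\]
By \eqref{eq:interp}, $\|w(t)-w(s)\|_{H^{m-1/4}}\lesssim Bs^{1/16-1/8}=Bs^{-1/16}$. For
general $t\ge s$, cut $[s,t]$ at the points $2^js$ and sum the geometric series.
\end{proof}

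From now on we write $\kappa=2N+3/4$.

\begin{prop}\label{prop:global}
Under the hypotheses of Theorem \ref{th:main}, with $\varepsilon_0$ small enough,
\eqref{eq:NLS} has a unique solution $u\in C([1,\infty),H^1)$ with datum $u_1$, and
\eqref{eq:decay} holds. Moreover $v\in C([1,\infty),H^{2N+1})$, and there is
$w_\infty\in H^\kappa$ such that
\begin{equation}\label{eq:limit}
\|w(t)-w_\infty\|_{H^\kappa}=O(t^{-1/16}).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:dictionary}, the datum $v(1)=\T_1^{-1}u_1$ lies in $H^{2N+1}$ and
$\|v(1)\|_{H^1}=\varepsilon$. Let $v\in C([1,T_*),H^{2N+1})$ be the solution of
\eqref{eq:v} given by Lemma \ref{lem:local}. Put $\eta=\min(\eta_1,\eta_{2N+1})$ and assume
$\varepsilon_0\le1$. If $\|v\|_{L^\infty}\le\eta$ on $[1,t]$, then \eqref{eq:embed} and
\eqref{eq:cauchy} with $m=1$ give
\[
\|v(t)\|_{L^\infty}=\|w(t)\|_{L^\infty}
\le\|v(1)\|_{L^\infty}+\|w(t)-w(1)\|_{L^\infty}\le K\varepsilon,
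\]
where $K$ depends only on the $\lambda_n$. At $t=1$ this bound holds unconditionally.
Choose $\varepsilon_0$ with $K\varepsilon_0\le\eta/2$. By continuity,
$\|v(t)\|_{L^\infty}\le K\varepsilon$ on all of $[1,T_*)$, so $T_*=\infty$. Now
\eqref{eq:cauchy} with $m=2N+1$ and the Cauchy criterion give \eqref{eq:limit}.

The function $u(t)=\T_tv(t)$ is a global solution of \eqref{eq:NLS}, and it satisfies
\eqref{eq:decay} by \eqref{eq:dictionary}. Since $u_1\in H^1$, Lemma \ref{lem:local} also
provides an $H^1$ solution of \eqref{eq:NLS}. By uniqueness it coincides with $u$, so it is
bounded in $L^\infty$ and therefore global. Hence $u\in C([1,\infty),H^1)$.
\end{proof}

\section{Asymptotic analysis}

Let $u$, $v$, $w$ and $\Phi$ be as in Proposition \ref{prop:global}. We do not need
formulas for the coefficients in \eqref{eq:expansion}. It is enough to know that
expansions of this shape are preserved by the operations that occur in the equations.

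\begin{defi}
Let $l\ge0$ be an integer and $\sigma>2l+1/2$. A continuous function
$a:[1,\infty)\to H^{\sigma-2l}$ belongs to $\E^\sigma_l$ if, for some $\delta>0$,
\[
a(t)=\sum_{p=0}^l\sum_{k=0}^{2p}\frac{(\ln t)^k}{t^p}\,a_{p,k}+r(t),\qquad
a_{p,k}\in H^{\sigma-2p},\qquad\|r(t)\|_{H^{\sigma-2l}}=O(t^{-l-\delta}).
\]
In this case $a(t)\to a_{0,0}$ in $H^{\sigma-2l}$, and we call $a_{0,0}$ the limit of $a$.
\end{defi}

\begin{lem}\label{lem:rules}
Let $\sigma>2l+1/2$.
\begin{enumerate}
\item[(i)] The vector space $\E^\sigma_l$ contains the time-independent elements of
$H^\sigma$. It is stable under products, complex conjugation and multiplication by $1/t$.
\item[(ii)] If $a\in\E^\sigma_l$ has limit $0$, then $\int_t^\infty a(s)\frac{ds}s$ belongs
to $\E^\sigma_l$ and has limit $0$.
\item[(iii)] Let $\sigma>2l+5/2$ and $j\in\{0,1,2\}$. If $a\in\E^\sigma_l$, then
$\partial_y^ja\in\E^{\sigma-2}_l$. If $b\in\E^{\sigma-2}_l$, then $t^{-1}(\ln t)^jb$
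belongs to $\E^\sigma_{l+1}$ and has limit $0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The product of two terms with indices $(p_1,k_1)$ and $(p_2,k_2)$ has indices
$(p_1+p_2,k_1+k_2)$, and its coefficient lies in the algebra
$H^{\sigma-2\max(p_1,p_2)}$. It is an admissible term if $p_1+p_2\le l$. Otherwise it is
$O(t^{-l-1/2})$ in $H^{\sigma-2l}$, hence a remainder. The same alternative applies to a
term multiplied by $1/t$. A product containing a remainder is a remainder, because all
factors are bounded in the algebra $H^{\sigma-2l}$. The other assertions are clear.

(ii) Only terms with $p\ge1$ occur. For these,
\[
\int_t^\infty\frac{(\ln s)^k}{s^p}\frac{ds}s
=\frac1{t^p}\int_1^\infty\frac{(\ln t+\ln\theta)^k}{\theta^{p+1}}\,d\theta
\]
is $t^{-p}$ times a polynomial of degree $k$ in $\ln t$. The integral of the remainder is
$O(t^{-l-\delta})$ in $H^{\sigma-2l}$.

(iii) For the first assertion, differentiate each term and the remainder. For the second,
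note that $(\sigma-2)-2p=\sigma-2(p+1)$ and $k+j\le2(p+1)$. In the remainder, the factor
$(\ln t)^j$ is absorbed by halving $\delta$.
\end{proof}

\subsection{Asymptotics for the modified amplitude and the phase}

We first separate the divergent part of the phase. Set
\begin{equation}\label{eq:defG}
\nu=\lambda_1|w_\infty|^2\in H^\kappa,\qquad
G(t)=\lambda_1|w(t)|^2-\nu+\sum_{n=2}^d\frac{\lambda_n}{t^{n-1}}|w(t)|^{2n}.
\end{equation}
Since $|v|=|w|$, we have $t\partial_t\Phi=\nu+G$. By \eqref{eq:limit},
$\|G(t)\|_{H^\kappa}=O(t^{-1/16})$. Hence
\begin{equation}\label{eq:split}
\Phi(t)=\nu\ln t+\varphi+\psi(t),\qquad
\varphi:=\int_1^\infty G(s)\frac{ds}s\in H^\kappa,\qquad
\psi(t):=-\int_t^\infty G(s)\frac{ds}s,
\end{equation}
and $\nu$, $\varphi$, $\psi$ are real-valued.

\begin{prop}\label{prop:expansion}
The functions $w$ and $\psi$ belong to $\E^\kappa_N$, with limits $w_\infty$ and $0$.
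\end{prop}

\begin{proof}
By \eqref{eq:limit}, $w\in\E^\kappa_0$. Suppose that $w\in\E^\kappa_l$ for some $l\le N$.
By Lemma \ref{lem:rules}(i), $G\in\E^\kappa_l$. Its limit is $0$, so (ii) shows that
$\psi\in\E^\kappa_l$, with limit $0$. If $l=N$ we are done.

If $l<N$, we substitute $v=e^{-i\Phi}w$ in \eqref{eq:w} and then use \eqref{eq:split}:
\begin{equation}\label{eq:wpoly}
t\partial_tw=\frac i{2t}\big(w''-2i\Phi'w'-i\Phi''w-(\Phi')^2w\big)
=\sum_{j=0}^2\frac{(\ln t)^j}{t}\,b_j(t).
\end{equation}
Each $b_j$ is a linear combination of products of derivatives, of order $0$, $1$ or $2$, of
the functions $w,\psi,\nu,\varphi\in\E^\kappa_l$. Since $\kappa>2l+5/2$, rules (iii) and
(i) give $b_j\in\E^{\kappa-2}_l$. By (iii) again, $t\partial_tw$ belongs to
$\E^\kappa_{l+1}$ and has limit $0$. Rule (ii) now yields
\[
w(t)=w_\infty-\int_t^\infty s\,\partial_sw(s)\,\frac{ds}s\in\E^\kappa_{l+1},
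\]
which completes the induction.
\end{proof}

\subsection{Asymptotics for the solution}

\begin{proof}[Proof of Theorem \ref{th:main}]
Proposition \ref{prop:global} gives existence, uniqueness and \eqref{eq:decay}. By
\eqref{eq:defv}, \eqref{eq:defw} and \eqref{eq:split}, we have the exact formula
\begin{equation}\label{eq:exact}
u(t,x)=\frac{e^{\frac{ix^2}{2t}-i\nu(\frac xt)\ln t-i\varphi(\frac xt)}}{(it)^{1/2}}\,
W\Big(t,\frac xt\Big),\qquad W:=e^{-i\psi}w.
\end{equation}
The functions $w$ and $\psi$ are bounded in the Banach algebra $H^{\kappa-2N}=H^{3/4}$, so
\[
\Big\|W-\sum_{j=0}^N\frac{(-i\psi)^j}{j!}\,w\Big\|_{H^{3/4}}
=O\big(\|\psi\|_{H^{3/4}}^{N+1}\big).
\]
By Proposition \ref{prop:expansion}, $\|\psi\|_{H^{3/4}}$ is $O(t^{-\delta})$ if $N=0$, and
$O(t^{-1}(\ln t)^2)$ if $N\ge1$. In both cases the right-hand side is $O(t^{-N-\delta})$ for
some $\delta>0$. The finite sum belongs to $\E^\kappa_N$ by Lemma \ref{lem:rules}(i), and
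its limit is $w_\infty$. Hence $W\in\E^\kappa_N$, with limit $w_\infty$.

Let $u_{p,k}\in H^{\kappa-2p}=H^{2(N-p)+3/4}$ be the coefficients of $W$. Then
$u_{0,0}=w_\infty$, so $\nu=\lambda_1|u_{0,0}|^2$. The remainder of $W$ is
$O(t^{-N-\delta})$ in $H^{3/4}\subset L^\infty$, and the factor in front of $W$ in
\eqref{eq:exact} has modulus $t^{-1/2}$. This proves \eqref{eq:expansion} with the stated
error.
\end{proof}

\appendix
\section{Explicit form of the first correction}

The proof does not use this appendix, which shows how the induction produces the
coefficients. Let $N\ge1$, $a=u_{0,0}$ and $D=\partial_y-i\varphi'$. The limits of
$b_0$, $b_1$, $b_2$ in \eqref{eq:wpoly} are $\frac i2D^2a$, $\nu'Da+\frac12\nu''a$ and
$-\frac i2(\nu')^2a$. Integrating from infinity gives
\[
w_{1,2}=\tfrac i2(\nu')^2a,\qquad
w_{1,1}=-\nu'Da-\tfrac12\nu''a+i(\nu')^2a,\qquad
w_{1,0}=w_{1,1}-\tfrac i2D^2a.
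\]
From \eqref{eq:defG} and the identity $2\lambda_1\operatorname{Re}(\bar aDa)=\nu'$, we get
\[
G_{1,2}=0,\qquad G_{1,1}=-(\nu\nu')',\qquad
G_{1,0}=-(\nu\nu')'+\lambda_1\operatorname{Im}(\bar aD^2a)+\lambda_2|a|^4.
\]
Thus $\psi_{1,2}=0$, $\psi_{1,1}=-G_{1,1}$ and $\psi_{1,0}=-G_{1,0}-G_{1,1}$. Since
$u_{1,k}=w_{1,k}-i\psi_{1,k}a$, we find
\begin{align*}
u_{1,2}&=\tfrac i2(\nu')^2a,\\
u_{1,1}&=-\nu'Da-\big(\tfrac12+i\nu\big)\nu''a,\\
u_{1,0}&=u_{1,1}-\tfrac i2D^2a
+i\big(\lambda_1\operatorname{Im}(\bar aD^2a)-(\nu\nu')'+\lambda_2|a|^4\big)a.
\end{align*}
The formulas for the two logarithmic coefficients agree with those in
\cite[Appendix A]{JS}, and so does the quintic contribution $i\lambda_2|a|^4a$.

\end{document}
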